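\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\Og}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
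\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Algebraic Independence of Borcherds Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study algebraic relations among Borcherds products on an orthogonal modular variety of dimension $n \ge 2$.
We show that any $n$ products of weight zero that are multiplicatively independent modulo a fixed group of finite rank are algebraically independent.
A more precise result implies that $\Psi_1 + \dots + \Psi_k = 1$ has only finitely many linearly independent solutions when $k \le n$.
We also answer a question of Ma, which goes back to Ramakrishnan, on the analogue of the Gersten complex built from Borcherds products.
If $n \ge 3$ and the lattice splits a hyperbolic plane, then in every weight $2 \le p \le n$ its cohomology is finite dimensional in degree $0$ and infinite dimensional in degree $1$.
\end{abstract}

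\maketitle
\tableofcontents

\section{Introduction}

Jacobi's identity $\theta_2^4 + \theta_4^4 = \theta_3^4$ is a linear relation among three infinite products.
In genus two, Riemann's relations give similar three-term identities among products of theta constants, all of whose zeros lie on Humbert surfaces.
The construction of Borcherds \cite{Bo98} supplies infinitely many multiplicatively independent products on a single modular variety, and one would like to know how often they satisfy such identities.

\subsection{Questions and Results}
Let $L$ be an even lattice of signature $(n,2)$ with $n \ge 2$ and quadratic form $Q$.
Let $\Db$ be its hermitian symmetric domain, $\Gamma \subset \Og^+(L)$ a congruence subgroup, and $X = \Gamma \backslash \Db$.
A primitive vector $x \in L$ with $Q(x) > 0$ defines an irreducible \emph{special divisor} $Z(x) \subset X$, and we call $Q(x)$ its \emph{norm}.
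A \emph{special unit} is a non-zero rational function on $X$ whose divisor is supported on special divisors.
We write $\Uc$ for the group of special units, and $\Uc_B$ for the subgroup of those involving only special divisors of norm at most $B$.
The group $\Uc_B/\Cb^\times$ is finitely generated.
In contrast, $\Uc/\Cb^\times$ has infinite rank, since $\Uc$ contains a power of every Borcherds product of weight zero for $\Gamma$.

In \cite{Ma26}, Ma used Borcherds products to build, for each $p \le n$, a complex $\Ms_p^\bullet$ that maps to the Gersten complex of $X$ in Milnor $K$-theory (see section \ref{subsec:complex}).
Among the problems he raised are the following two.
\begin{enumerate}
\item[(a)] Which Borcherds products of weight zero satisfy the Steinberg relation $\Psi_1 + \Psi_2 = 1$? See \cite[section 4.1]{Ma26}.
\item[(b)] Is the cohomology of $\Ms_p^\bullet$ finite dimensional? Ramakrishnan had asked this for an earlier version of the complex, see \cite[section 1]{Ma26}.
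\end{enumerate}
Our main result says that, apart from what the dimension of $X$ forces, all algebraic dependence among special units comes from finitely many divisors.

\begin{thm}
\label{thm:main}
There is a constant $C = C(L,\Gamma)$ with the following property.
For every finitely generated subgroup $A \subset \Uc$, with $A_C := A \cap \Uc_C$, we have
\begin{equation}
\label{eq:main}
\trdeg_\Cb \Cb(A) = \min\big\{ n,~ \rk(A/A_C) + \trdeg_\Cb \Cb(A_C) \big\}.
\end{equation}
In particular, $n$ special units that are multiplicatively independent modulo $\Uc_C$ form a transcendence basis of $\Cb(X)$.
\end{thm}

\begin{rmk}
Let $\Psi_0, \dots, \Psi_n$ be Borcherds products of positive weight for $\Gamma$, whose divisors are linearly independent modulo special divisors of norm at most $C$.
Then they are algebraically independent.
To see this, pass to powers of a common weight with trivial multiplier, and apply the theorem to their quotients.
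Riemann's relations show that the divisors of small norm do have to be excluded.
\end{rmk}

Concerning (a), we obtain the following finiteness result, which also covers longer relations.

\begin{thm}
\label{thm:unit}
For $k \le n$, there are only finitely many tuples $(f_1, \dots, f_k)$ of $\Cb$-linearly independent special units with $f_1 + \dots + f_k = 1$.
In particular, there are only finitely many non-constant $f$ such that both $f$ and $1-f$ are special units.
\end{thm}

The method also shows that a special unit is determined by its restriction to a single special divisor of large norm.
This controls all relations among symbols in $K_2$, and not only the Steinberg relations.

\begin{thm}
\label{thm:res}
The constant $C$ can be chosen such that the following also hold.
\begin{enumerate}
\item A special unit that restricts to a non-zero constant on some special divisor of norm greater than $C$ is constant.
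\item If $\xi \in \bigwedge^2 (\Uc \otimes \Qb)$ has trivial tame symbol along every special divisor of norm greater than $C$, then its image in $\bigwedge^2 ((\Uc/\Cb^\times) \otimes \Qb)$ lies in the finite dimensional space $\bigwedge^2 ((\Uc_C/\Cb^\times) \otimes \Qb)$.
\end{enumerate}
\end{thm}

Finally, the answer to (b) is negative, although it is positive in degree $0$.

\begin{thm}
\label{thm:complex}
Suppose that $n \ge 3$, that $L$ splits a hyperbolic plane over $\Zb$, and that $\Gamma$ contains $-1$ and the discriminant kernel of $\Og^+(L)$.
Then for every $2 \le p \le n$,
\[
\dim_\Qb H^0(\Ms_p^\bullet) < \infty, \qquad \dim_\Qb H^1(\Ms_p^\bullet) = \infty.
\]
\end{thm}

This applies, for example, to the paramodular threefolds and to the moduli spaces of quasi-polarized K3 surfaces.

Earlier work on the group of Borcherds products is mostly about its multiplicative structure.
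Borcherds described the obstructions to prescribing a divisor \cite{Bo99}, and Bruinier showed for many lattices that every special unit is a Borcherds product up to a constant \cite{Br14}.
On the modular curve, Fowler proved multiplicative independence results for translates of Borcherds products \cite{Fo20}.
Algebraic independence has been checked for particular products in order to determine rings of modular forms, as in \cite{AI05}, but we know of no previous general result.
For (b), the evidence recorded in \cite{Ma26} concerns the top degree, where the image of $H^p(\Ms_p^\bullet)$ in the Chow group is finite dimensional by the modularity theorem of Zhang and Bruinier--Westerholt-Raum \cite{BWR15}.

\subsection{General Proof Strategy}
We first explain Theorem \ref{thm:res}(1) when $L$ is unimodular, $n \ge 10$ and $\Gamma = \Og^+(L)$.
In this case there is exactly one special divisor of each norm.
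Let $f$ be a non-constant special unit whose divisor does not contain $Z(x)$, and let $m$ be the largest norm occurring in its divisor.
Since $L$ splits two hyperbolic planes, we can find $y \perp x$ of norm $m$ such that $\Zb x + \Zb y$ is primitive in $L$.
Every primitive vector in this plane other than $\pm x, \pm y$ has norm greater than $m$.
So exactly one branch of the divisor of $f$ contains the subdomain orthogonal to $x$ and $y$.
The restriction of $f$ to $Z(x)$ therefore has a zero or a pole there, and is not constant.

For Theorem \ref{thm:main} we repeat this step along a flag of special subvarieties.
Each step gives a valuation, and contributes $1$ to the transcendence degree.
In general there are three obstacles.
\begin{itemize}
\item Congruence conditions can force $\Zb x + \Zb y$ to be imprimitive. Its saturation may then contain short vectors from other components of the divisor, whose contributions could cancel that of $y$.
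\item Orthogonal vectors with prescribed norms need not exist. As the flag gets longer, there can be local obstructions at primes dividing the determinant of the lattice already constructed.
\item The process stops once only divisors of small norm are left. The remaining functions could lose their independence on the subvariety we have reached.
\end{itemize}

\subsection{Ideas}
We deal with these obstacles as follows.
\begin{itemize}
\item We rank divisors by $Q(y)/c^2$ instead of $Q(y)$, where $c$ is the least index that the congruence conditions allow. If $y$ has the highest rank, attains this index and is nearly orthogonal to the lattice $U$ built so far, then a competing vector produces a short vector of $U$ (Proposition \ref{prop:isolate}).
\item A sieve lets us keep the radical of $U$ modulo every good prime of dimension at most one. This removes the local obstructions (Proposition \ref{prop:orth}). The last step of a full flag is a representation problem for a ternary form, where the signature rules out spinor obstructions.
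\item Special subvarieties attached to lattices of large minimum equidistribute, so a fixed finite dimensional space of differential forms restricts injectively to them. How large the minimum must be depends on which divisors count as small, and a pigeonhole argument reconciles the two thresholds.
\end{itemize}
The infinite dimensionality in Theorem \ref{thm:complex} comes from a count.
Reduction theory shows that there are few special cycles of codimension two, which gives many cocycles, while Theorem \ref{thm:res} bounds the space of coboundaries.

\subsection{Outlook and Organization}
The constant in Theorem \ref{thm:main} is not effective, because of the use of equidistribution.
We do not know whether Theorem \ref{thm:unit} holds for $k > n$, and we do not treat $H^i(\Ms_p^\bullet)$ for $i \ge 2$.

Section \ref{sec:prelim} contains the facts we need on lattices and their orbits.
Section \ref{sec:func} discusses special units, Borcherds products and the complex $\Ms_p^\bullet$.
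The flags are constructed in section \ref{sec:flag}, and the four theorems are proved in section \ref{sec:pfs}.

\section{Preliminary}
\label{sec:prelim}

\subsection{Lattices and Special Cycles}
Put $V = L \otimes \Qb$, with bilinear form satisfying $(x,x) = 2Q(x)$.
The dual of a lattice $\Lambda$ is $\Lambda'$, and a subscript $\ell$ denotes completion at the prime $\ell$.
A tuple of vectors in a lattice is \emph{primitive} if it extends to a basis.
Let $\Pc$ be the set of primitive $x \in L$ with $Q(x) > 0$.

By a \emph{positive lattice} we mean a primitive, positive definite sublattice $U \subset L$.
We write $\det U$ for its Gram determinant, and $\min U$ for the least value of $Q$ on $U \setminus \{0\}$, which is $\infty$ if $U = 0$.
The orthogonal projection of $z \in V$ to $U \otimes \Qb$ is denoted by $z_U$. It lies in $U'$ when $z \in L$.

The domain $\Db$ is one of the two components of
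\[
\{ [Z] \in \mathbb{P}(V_\Cb) : (Z,Z) = 0,~ (Z, \bar Z) < 0 \},
\]
and $\Og^+(L)$ is its stabilizer in $\Og(L)$.
For a positive definite lattice or real subspace $U$ of rank $r$, the points orthogonal to $U$ form a connected complex submanifold $\Db_U$ of dimension $n-r$.
The divisor $Z(x)$ is the image of $\Db_x := \Db_{\Zb x}$.
For a positive lattice $U$ and $x \in \Pc$, we have $\Db_U \subset \Db_x$ if and only if $x \in U$.
If $U \subset U^+$ are positive lattices of ranks $r$ and $r+1$, and $x \in U^+ \setminus U$, then $\Db_x$ meets $\Db_U$ transversally along $\Db_{U^+}$.

\subsection{Approximation}
For a non-degenerate quadratic space $W$, let $\Omega(W) \subset \SO(W)$ be the kernel of the spinor norm.
For $W$ over $\Qb$, let $\Omega(W, \Ab_f)$ be the restricted product of the groups $\Omega(W_\ell)$.
We use the following standard facts.
\begin{enumerate}
\item[(S1)] If $\dim W \ge 3$, the spinor norm is surjective on every $\SO(W_\ell)$. If $W$ is also indefinite, it is surjective on $\SO(W)$ \cite[91:6, 101:8]{OM}.
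\item[(S2)] If $\dim W \ge 3$ and $W$ is indefinite, then $\Omega(W)$ is dense in $\Omega(W, \Ab_f)$ \cite[104:4]{OM}.
\item[(S3)] Let $\ell$ be odd and $\Lambda$ a unimodular $\Zb_\ell$-lattice. Primitive tuples with the same Gram matrix are equivalent under $\Og(\Lambda)$, and this group is generated by reflections in vectors of unit norm. The lattice represents every unit if its rank is at least $2$, and splits a hyperbolic plane if its rank is at least $3$. See \cite[\S 4]{Kn02} and \cite[\S 92]{OM}.
\end{enumerate}
The next lemma is classical for $s \ge 2$. For the absence of an obstruction when $s = 1$, compare \cite{Bor01}.

\begin{lemma}
\label{lemma:SA}
Let $W$ be a rational quadratic space of signature $(s,2)$ with $s \ge 1$, and let $a \in \Qb$ be positive.
The rational points of the quadric $Q(\lambda) = a$ in $W$ are dense in its $\Ab_f$-points.
\end{lemma}

\begin{proof}
Let $\lambda$ be an $\Ab_f$-point.
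There is a rational point $\lambda_0$ by the Hasse--Minkowski theorem, and $\lambda = g \lambda_0$ for some $g \in \SO(W)(\Ab_f)$ by Witt's theorem and (S3).
Put $W_0 = \lambda_0^\perp$.
If $s \ge 2$, the spinor norm is surjective on $\SO(W_0)(\Ab_f)$.
If $s = 1$, then $W_0$ is a definite plane, and its adelic spinor norms are the norms of finite ideles of an imaginary quadratic field.
These norms and $\Qb^\times$ together generate $\Ab_f^\times$ by class field theory, because the quadratic character of the field is non-trivial at infinity.
In both cases, (S1) allows us to write $g = g_0 \gamma h$ with $g_0 \in \Omega(W, \Ab_f)$, $\gamma \in \SO(W)$ and $h \in \SO(W_0)(\Ab_f)$.
Then $\lambda = g_0 \gamma \lambda_0$, and we approximate $g_0$ using (S2).
\end{proof}

\subsection{Orbits}
Fix a multiple $N_0$ of $2|L'/L|$ such that $\Gamma$ contains every element of $\Og^+(L)$ acting trivially on $L/N_0L$.
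We call a prime \emph{bad} if it divides $N_0$, and \emph{good} otherwise.
Let $K_\ell \subset \Omega(V_\ell)$ be the subgroup that preserves $L_\ell$ and acts trivially on $L_\ell/N_0L_\ell$.
It is open in $\Og(V_\ell)$. With $K = \prod_\ell K_\ell$, we have $\Omega(V) \cap K \subset \Gamma$.
The first part of the following lemma is a form of Eichler's criterion.

\begin{lemma}
\label{lemma:orbits}
\begin{enumerate}
\item There is a power $N$ of $N_0$ such that $x, \tilde x \in \Pc$ are $\Gamma$-equivalent whenever $Q(x) = Q(\tilde x)$ and $x \equiv \tilde x \bmod NL$.
\item If $n \ge 3$, the number of $\Gamma$-orbits of positive lattices of rank $2$ and determinant at most $Y$ is $O_\epsilon(Y^{3/2 + \epsilon})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf{x} = (x_i)$ and $\tilde{\mathbf{x}} = (\tilde x_i)$ be primitive $r$-tuples in $L$ with the same positive definite Gram matrix $T$, where $r \le n-1$.

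Suppose first that $\tilde{\mathbf{x}} = k \mathbf{x}$ with $k \in K$.
The orthogonal complement $W$ of $\mathbf{x}$ is indefinite of dimension at least $3$.
By Witt's theorem and (S1), there is $g \in \Omega(V)$ with $g \mathbf{x} = \tilde{\mathbf{x}}$.
Then $g^{-1}k \in \Omega(W, \Ab_f)$, and (S2) gives $g^{-1}k = \gamma k_1$ with $\gamma \in \Omega(W)$ and $k_1 \in K$.
So $g\gamma \in \Omega(V) \cap K \subset \Gamma$ sends $\mathbf{x}$ to $\tilde{\mathbf{x}}$.
It therefore suffices to study local orbits.

Let $\ell$ be bad, and suppose $\mathbf{x} \equiv \tilde{\mathbf{x}} \bmod \ell^a$ with $a \ge 2$.
Put $s_i = \tilde x_i + x_i$ and $d_i = \tilde x_i - x_i$. The matrix $((d_i, s_j))$ is skew-symmetric.
Since $(s_i/2)$ is primitive in $L_\ell$, there are $t_i \in \frac12 L'_\ell$ with $(t_i, s_j) = \delta_{ij}$.
The endomorphism
\[
Ev := \sum_i \big( (t_i, v) d_i - (d_i, v) t_i \big) + \sum_{i,j} (d_i, s_j)(t_j, v) t_i
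\]
is skew-adjoint and satisfies $Es_i = d_i$.
It tends to $0$ as $a \to \infty$, uniformly in the tuples.
So for $a$ larger than a constant, the isometry $(1-E)^{-1}(1+E)$ lies in $K_\ell$ and sends $\mathbf{x}$ to $\tilde{\mathbf{x}}$.
Choose $N$ such that congruence modulo $N$ suffices at all bad primes.

Let $\ell$ be good.
By (S3), the tuples are equivalent under $\Og(L_\ell)$, in which $K_\ell$ has index $4$.
If $\mathbf{x}$ is orthogonal to a unimodular sublattice of rank $2$, we can correct the determinant and spinor norm by reflections in that sublattice, and the tuples are $K_\ell$-equivalent.
This applies when $\ell \nmid \det T$.
It also applies when $r = 1$, since a primitive vector lies in a unimodular sublattice of rank at most $2$.
This proves (1).

For $r = 2$, we have shown that there are $O(4^{\omega(\det T)})$ orbits with Gram matrix $T$, where $\omega$ counts prime divisors.
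There are $O(Y^{3/2})$ reduced positive definite binary forms of determinant at most $Y$, and (2) follows.
\end{proof}

\subsection{A Density Lemma}
Let $G$ be the identity component of $\SO(V_\Rb)$, and $\Gamma_0 = \Gamma \cap G$.
We need two theorems on unipotent flows.
\begin{enumerate}
\item[(E1)] (Dani--Margulis \cite{DM91}.) There is a compact subset of $\Gamma_0 \backslash G$ that meets $\Gamma_0 g u(\Rb)$ for every $g \in G$ and every unipotent one-parameter subgroup $u$, unless $g u(\Rb) g^{-1}$ lies in a proper parabolic subgroup defined over $\Qb$.
\item[(E2)] (Mozes--Shah \cite{MS95}.) Let $\mu_k$ be probability measures on $\Gamma_0 \backslash G$, each invariant and ergodic under a unipotent one-parameter subgroup, whose supports meet a fixed compact set. Then a subsequence converges to the invariant probability measure on a closed orbit $\Gamma_0 g F$ of a closed subgroup $F$. Along this subsequence, $\mathrm{supp}\, \mu_k \subset \Gamma_0 g F h_k$ for large $k$, with $h_k \to 1$.
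\end{enumerate}
The way we combine them is due to Clozel and Ullmo \cite{CU05}. See also \cite{TT23} for equidistribution of special cycles whose minimum tends to infinity.

\begin{lemma}
\label{lemma:dense}
Let $1 \le r \le n-1$, let $U_k$ be positive lattices of rank $r$ with $\min U_k \to \infty$, and let $P \subset V_\Rb$ be a positive definite subspace of dimension $r$.
After passing to a subsequence, there are $\gamma_k \in \Gamma$ and $\epsilon_k \to 1$ in $G$ with $\gamma_k U_k \otimes \Rb = \epsilon_k P$.
\end{lemma}

\begin{proof}
Let $H$ be the identity component of $\SO(P^\perp)$. It is semisimple without compact factors.
Choose $g_k \in G$ with $g_k P = U_k \otimes \Rb$.
The orbit $\Gamma_0 g_k H$ is closed and carries an invariant probability measure $\mu_k$.
Fix a unipotent one-parameter subgroup $u$ of $H$ that is non-trivial in each simple factor.
Its conjugates generate $H$, and it acts ergodically on $\mu_k$ by Moore's theorem.

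Suppose the orbit misses the compact set in (E1).
Then every $H$-conjugate of $u$ lies in one of countably many proper parabolic subgroups, and by Baire's theorem one of them contains all these conjugates, and hence $H$.
This is impossible, because $H$ preserves no non-zero isotropic subspace.
So (E2) applies.

The inclusion of supports gives $h_k H h_k^{-1} \subset F$ and $g_k h_k^{-1} \in \Gamma_0 g F$.
Replace $F$ by $gFg^{-1}$, and $U_k$ by a suitable $\Gamma_0$-translate.
Then $\Gamma_0 \cap F$ is a lattice in $F$, and the Lie algebra $\ff$ of $F$ contains $\so(W_k)$ for large $k$, where $W_k = U_k^\perp \subset V_\Rb$.
Decomposing $\so(V_\Rb) = \bigwedge^2 V_\Rb$ under $\so(W_k)$ shows that
\[
\ff = \so(W_k) \oplus (W_k \wedge P_k) \oplus \mathfrak{k}_k,
\qquad P_k \subset U_k \otimes \Rb, \quad \mathfrak{k}_k \subset \so(U_k \otimes \Rb).
\]
Taking brackets, we see that $\ff$ preserves $W^* := W_k \oplus P_k$ and contains $\so(W^*)$.
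So $W^*$ is the smallest $\ff$-stable subspace that is not positive definite.
In particular it is independent of $k$, and stable under $F$.

As the complement of $W^*$ is definite, $\Gamma_0 \cap F$ projects to a lattice in $\Og(W^*)$, which acts irreducibly on $W^*$ by Borel's density theorem.
Thus $W^*$ is spanned by $\Gamma_0$-translates of $W_k$, and is defined over $\Qb$.
The lattice $L \cap (W^*)^\perp$ lies in $U_k$ for all large $k$, and so it is zero.
Hence $F = G$.
The orbits $\Gamma_0 g_k H$ therefore eventually meet every neighborhood of the identity coset, which is the claim.
\end{proof}

\section{Functions}
\label{sec:func}

\subsection{Special Units}
With $N$ as in Lemma \ref{lemma:orbits}, the \emph{class} of $y \in \Pc$ is the set
\[
\Yc = \{ x \in \Pc : Q(x) = Q(y),~ x \equiv \pm y \bmod NL \},
\]
and its norm is $Q(\Yc) := Q(y)$.
There are finitely many classes of each norm.
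So $\Uc_B$ is the group of units of a Zariski open subset of $X$, and is finitely generated modulo $\Cb^\times$.

For $f \in \Uc$ and $x \in \Pc$, let $e_f(x)$ be the order of $f$ along $\Db_x$, where we view $f$ as a function on $\Db$.
By Lemma \ref{lemma:orbits}, the function $e_f$ is constant on classes, and it vanishes on all but finitely many of them.
The hypersurfaces $\Db_x$ with $e_f(x) \neq 0$ form a locally finite family.
Near a general point of $\Db_U$, the function $f$ is therefore a unit times a product of powers of local equations of the $\Db_x$ with $x \in \Pc \cap U$.
If $e_f$ vanishes on $\Pc \cap U$, it follows that $f|_{\Db_U}$ is a non-zero meromorphic function.
For a positive lattice $U^+ \supset U$ of rank $\rk U + 1$, transversality gives
\begin{equation}
\label{eq:order}
\mathrm{ord}_{\Db_{U^+}} \big( f|_{\Db_U} \big) = \sum_{x \in (\Pc \cap U^+)/\pm 1} e_f(x).
\end{equation}

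\begin{lemma}
\label{lemma:generic}
For every $B$ there is $T(B) \ge B$ with the following property.
Let $U$ be a positive lattice of rank $r$ with $\min U > T(B)$, and let $f_1, \dots, f_q \in \Uc_B$ be algebraically independent, with $q \le n-r$.
Then their restrictions to $\Db_U$ are algebraically independent.
\end{lemma}

\begin{proof}
We can fix $r \ge 1$ and $q \ge 1$.
The forms $d\log f_1 \wedge \dots \wedge d\log f_q$ with $f_i \in \Uc_B$ span a finite dimensional space $E$ of $\Gamma$-invariant meromorphic forms on $\Db$.
It suffices to show that restriction to $\Db_U$ is injective on $E$ when $\min U$ is large.
Otherwise there are $U_k$ with $\min U_k \to \infty$, and $\omega_k \in E$ restricting to zero on $\Db_{U_k}$, such that $\omega_k \to \omega \neq 0$.

Choose $z \in \Db$ outside the poles of $E$ with $\omega_z \neq 0$.
The tangent space at $z$ is the complexification of the positive definite $n$-dimensional subspace of $V_\Rb$ orthogonal to $z$.
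Since $q \le n-r$, the form $\omega_z$ is non-zero on the complexification of some real subspace of dimension $n-r$.
This is the tangent space of $\Db_P$ for a positive definite $P$ of dimension $r$.
By Lemma \ref{lemma:dense}, along a subsequence $\omega_k$ restricts to zero on $\epsilon_k \Db_P$ with $\epsilon_k \to 1$.
In the limit we get a contradiction.
\end{proof}

\subsection{Borcherds Products}
Let $\Lambda$ be an even lattice of signature $(s,2)$ with $1 \le s \le n$.
Let $M(\Lambda)$ be the $\Qb$-vector space of weakly holomorphic modular forms
\[
f = \sum_{\mu \in \Lambda'/\Lambda} ~\sum_{m \in \Zb - Q(\mu)} c(m,\mu) q^m \mathfrak{e}_\mu
\]
of weight $1 - s/2$ for the dual Weil representation, with rational coefficients\footnote{In \cite[section 2.3]{Ma26} rationality is imposed on the principal part. This agrees with our definition for $s \ge 3$, and the proof of Theorem \ref{thm:complex} works with either convention.} and $c(0,0) = 0$.
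For an integer $R \ge 0$, let $M_R(\Lambda)$ be the subspace where $c(m,\mu) = 0$ for $m < -R$.

The Borcherds lift \cite[Theorem 13.3]{Bo98}, normalized as in \cite{HMP20, Ma26}, is a linear map $\Psi$ from $M(\Lambda)$ to the group of special units for the discriminant kernel of $\Og^+(\Lambda)$, tensored with $\Qb$.
For primitive $\lambda \in \Lambda'$ with $Q(\lambda) > 0$, the order of $\Psi(f)$ along $\lambda^\perp$ is
\begin{equation}
\label{eq:nu}
\nu_\lambda(f) = \sum_{k \ge 1} c(-k^2 Q(\lambda), k\lambda).
\end{equation}
Put $\Lambda_1 = \Lambda \cap \lambda^\perp$, and suppose $s \ge 2$ and $\nu_\lambda(f) = 0$.
Then the restriction of $\Psi(f)$ to $\lambda^\perp$ is $\Psi(f|_{\Lambda_1})$, where $f|_{\Lambda_1} \in M(\Lambda_1)$ is obtained by contracting $f$ with the theta series of $\Lambda \cap \Qb\lambda$ (see \cite{Ma19} and \cite[section 2.4]{Ma26}).
As this theta series is holomorphic at the cusp, $f|_{\Lambda_1} \in M_R(\Lambda_1)$ whenever $f \in M_R(\Lambda)$.

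\begin{lemma}
\label{lemma:dim}
\begin{enumerate}
\item We have $\dim M_R(\Lambda) \le (R+1) |\Lambda'/\Lambda|$.
\item For a subgroup $G_0$ of $\Og(\Lambda'/\Lambda)/\pm 1$, we have
\[
\dim M_R(\Lambda)^{G_0} \ge |\Lambda'/\Lambda| \Big( \frac{R}{2|G_0|} - n \Big).
\]
\item Suppose $n \ge 3$ and $L$ splits a hyperbolic plane. If $f \in M(L)$ and $\Psi(f)$ has order zero along all special divisors of norm greater than $R$, then $f \in M_R(L)$. If $\Psi(f)$ is constant, then $f = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A form of weight $k$ whose components all vanish to order greater than $k/12$ is zero, by the maximum principle applied to $\|f\|^2/|\Delta|^{k/6}$.
This gives (1).
It also shows that the space of holomorphic forms of weight $1 + s/2$ for the Weil representation has dimension at most $n|\Lambda'/\Lambda|$.

By \cite[Theorem 3.1]{Bo99}, pairing with that space is the only obstruction to prescribing the coefficients $c(m,\mu)$ with $m \le 0$.
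All spaces involved have bases with rational coefficients \cite{McG03}.
The principal parts of order at most $R$, with zero constant term and invariant under $-1$ and $G_0$, form a space of dimension at least $R|\Lambda'/\Lambda|/(2|G_0|)$.
Imposing the obstructions and averaging over $G_0$ gives (2).

For (3), write $L = (\Zb e + \Zb e') \oplus L_1$ with $Q(ae + be') = ab$.
Let $m > 0$ be maximal such that $c(-m,\mu) \neq 0$ for some $\mu$, and represent $\mu$ by $\mu_1 \in L_1'$.
The vector $\lambda = e + (m - Q(\mu_1))e' + \mu_1$ is primitive in $L'$, and $\nu_\lambda(f) = c(-m,\mu) \neq 0$.
The corresponding special divisor has norm at least $m$, so $m \le R$.
Finally $M_0(L) = 0$, as the weight is negative.
\end{proof}

\subsection{The Complex}
\label{subsec:complex}
We recall the complex of \cite{Ma26}, where the quadratic form has the opposite sign.
Suppose $\Gamma$ contains $-1$ and the discriminant kernel.
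For a primitive sublattice $\Lambda \subset L$ of signature $(n-r,2)$, let $G_\Lambda$ be the image in $\Og(\Lambda'/\Lambda)/\pm 1$ of its stabilizer in $\Gamma$.
For $0 \le r \le p \le n$, put
\[
\Ms_p^r := \bigoplus_{\Lambda} \Big( {\textstyle\bigwedge^{p-r}} M(\Lambda) \Big)^{G_\Lambda},
\]
where $\Lambda$ runs over the $\Gamma$-orbits of such sublattices.

For $\Lambda_1 = \Lambda \cap \lambda^\perp$, the residue map $\bigwedge^q M(\Lambda) \to \bigwedge^{q-1} M(\Lambda_1)$ follows the rule for the tame symbol.
Up to a non-zero normalizing factor, it is
\begin{equation}
\label{eq:Res}
\Res (f_1 \wedge \dots \wedge f_q) = \nu_\lambda(f_1) \cdot f_2|_{\Lambda_1} \wedge \dots \wedge f_q|_{\Lambda_1}
\quad \text{for } f_2, \dots, f_q \in \ker \nu_\lambda.
\end{equation}
In other words, one contracts with $\nu_\lambda$ and then restricts.
In degree $0$, these residues are the components of the differential $\partial$.
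In higher degrees, one moves them to the chosen representatives by elements of $\Gamma$ and adds up their traces.
By \cite[Theorem 1.1]{Ma26}, this defines a complex, which $\Psi$ maps to the Gersten complex of $X$.

\section{Flags of Special Cycles}
\label{sec:flag}

\subsection{The Index of a Class}
Let $U$ be a positive lattice of rank $r \le n-1$.
For $z \in L \setminus U$, let $c_U(z)$ be the largest integer dividing the image of $z$ in $L/U$.
This is the index of $U + \Zb z$ in its saturation.
For $z \in L_\ell$, let $v_\ell(z) \le \infty$ be the exponent of the largest power of $\ell$ dividing its image in $L_\ell/U_\ell$.
Given a class $\Yc$ with representative $y_0$, define
\[
v_\ell(\Yc) := \min \{ v_\ell(y) : y \in y_0 + NL_\ell,~ Q(y) = Q(y_0) \},
\qquad
c_U(\Yc) := \prod_{\ell \mid N} \ell^{v_\ell(\Yc)}.
\]
Then $c_U(\Yc)$ divides $c_U(y)$ for all $y \in \Yc \setminus U$.

\begin{lemma}
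\label{lemma:index}
For bad $\ell$, we have $v_\ell(\Yc) \le a_\ell := \mathrm{ord}_\ell(2N) + 1$.
Hence $c_U(\Yc) \le c_0 := 2N^2$.
\end{lemma}

\begin{proof}
Write $a = a_\ell$.
The submodule $L_\ell \cap y_0^\perp$ is primitive of rank $n+1 > r$, so it contains a vector $w$ with $v_\ell(w) = 0$.
Choose $t \in L'_\ell$ with $(t, y_0) = 1$, and put $y = y_0 + \ell^a w + \ell^{2a} \sigma t$.
The condition $Q(y) = Q(y_0)$ reads
\[
Q(w) + \big( 1 + \ell^a (w,t) \big) \sigma + \ell^{2a} Q(t) \sigma^2 = 0.
\]
Since $2N Q(t) \in \Zb_\ell$, it has a solution $\sigma \in \Zb_\ell$ by Hensel's lemma.
As $Nt \in L_\ell$, we have $y \in y_0 + NL_\ell$ and $v_\ell(y - y_0) = a$.
So one of $v_\ell(y)$ and $v_\ell(y_0)$ is at most $a$.
\end{proof}

\subsection{Nearly Orthogonal Representatives}
We call a positive lattice $U$ \emph{admissible} if the radical of the bilinear form on $U/\ell U$ has dimension at most $1$ for every good prime $\ell$.
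Positive lattices of rank at most $1$ are admissible.

\begin{prop}
\label{prop:orth}
There is a constant $C_0 \ge 4c_0^2$ with the following property.
Let $U$ be admissible of rank $1 \le r \le n-1$ with $\min U > C_0$, and let $\Yc$ be any class.
Then there is $y \in \Yc \setminus U$ such that
\begin{equation}
\label{eq:orth}
c_U(y) = c_U(\Yc), \qquad Q(y_U) \le \tfrac12,
\end{equation}
and the saturation of $U + \Zb y$ in $L$ is an admissible positive lattice.
\end{prop}

\begin{proof}
Fix $y_0 \in \Yc$ and put $m = Q(y_0)$.
Let $u_1, \dots, u_r$ be a Minkowski reduced basis of $U$, so that $\min U = Q(u_1) \le \dots \le Q(u_r)$.
We first find conditions on $b \in U'$ under which there is a suitable local vector $y_\ell$ with projection $b$ at every prime.
Write $b_i = (b, u_i) \in \Zb$.

\emph{Step 1: bad primes.}
Choose $y_1 \in y_0 + NL_\ell$ with $Q(y_1) = m$ and $v_\ell(y_1) = v_\ell(\Yc)$.
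Consider the map
\[
\phi : L_\ell \to \Zb_\ell^{r+1}, \qquad y \mapsto \big( (y,u_1), \dots, (y,u_r), Q(y) \big).
\]
Its derivative at $y_1$ is given by pairing with $u_1, \dots, u_r, y_1$.
These vectors span a submodule of index at most $\ell^{a_\ell}$ in its saturation, and $NL' \subset L$.
So the image of the derivative contains $\ell^d \Zb_\ell^{r+1}$, where $d = a_\ell + \mathrm{ord}_\ell(N)$.
By Hensel's lemma, every element congruent to $\phi(y_1)$ modulo $\ell^{2d+1}$ equals $\phi(y_\ell)$ for some $y_\ell \equiv y_1 \bmod \ell^{d+1}$.
Such a vector lies in $y_0 + NL_\ell$ and has $v_\ell(y_\ell) = v_\ell(\Yc)$.
Thus the bad primes only require each $b_i$ to lie in a certain residue class modulo an integer $N_1$, which depends only on $N$ and has only bad prime factors.

\emph{Step 2: good primes.}
Here we want $y_\ell \in L_\ell$ of norm $m$, with projection $b$ and $v_\ell(y_\ell) = 0$.
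Let $W_\ell$ be the orthogonal complement of $U_\ell$ in the unimodular lattice $L_\ell$.

If $\ell \nmid \det U$, then $L_\ell = U_\ell \oplus W_\ell$, and $W_\ell$ splits a hyperbolic plane by (S3).
So $W_\ell$ has a primitive vector $w$ of norm $m - Q(b)$, and we take $y_\ell = b + w$.

If $\ell \mid \det U$, let $\rho_\ell \in U$ span the radical modulo $\ell$. We impose the condition
\begin{equation}
\label{eq:sieve}
(b, \rho_\ell) \not\equiv 0 \bmod \ell.
\end{equation}
Since $U_\ell$ is primitive in $L_\ell$, there is $y_1 \in L_\ell$ with projection $b$, and there is $w \in W_\ell$ with $w \equiv \rho_\ell \bmod \ell$.
Then $(y_1, w)$ is a unit and $\ell \mid Q(w)$.
Hence $y_\ell = y_1 + \sigma w$ has norm $m$ for some $\sigma \in \Zb_\ell$.
By \eqref{eq:sieve} it does not lie in $U_\ell + \ell L_\ell$, so $v_\ell(y_\ell) = 0$.

For any $y_\ell$ with these properties, the radical of $U_\ell + \Zb_\ell y_\ell$ modulo $\ell$ has dimension at most $1$ in the first case, and is zero in the second.

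\emph{Step 3: choice of $b$.}
For a good prime $\ell \mid \det U$, let $j(\ell)$ be the largest index $j$ such that the coefficient of $u_j$ in $\rho_\ell$ is prime to $\ell$.
If $j(\ell) = j$, then $\ell$ divides the Gram determinant $D_j$ of $u_1, \dots, u_j$, and $D_j \le (2Q(u_j))^n$.

We choose $b_1, \dots, b_r$ in this order.
At stage $j$, condition \eqref{eq:sieve} excludes one residue class of $b_j$ modulo each $\ell$ with $j(\ell) = j$.
By inclusion and exclusion, among $h$ consecutive members of the progression prescribed in Step 1, at least $2^{-\omega(D_j)} h - 2^{\omega(D_j)}$ are not excluded.
So we can achieve
\[
|b_j| \le N_1 \big( 4^{\omega(D_j)} + 1 \big) \ll Q(u_j)^{1/4}.
\]
The Gram matrix of a reduced basis is bounded below by a constant multiple of its diagonal part. Therefore
\[
Q(b) \ll \sum_{j=1}^r \frac{b_j^2}{Q(u_j)} \ll (\min U)^{-1/2},
\]
with constants depending only on $n$ and $N$.
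For large $C_0$, this gives $Q(b) \le 1/2$.

\emph{Step 4: a global vector.}
The space $U^\perp \subset V$ has signature $(n-r,2)$, and $m - Q(b) > 0$.
Consider the $\Ab_f$-points $\lambda$ of the quadric $Q(\lambda) = m - Q(b)$ in $U^\perp$ such that $y_\ell = b + \lambda_\ell$ satisfies
\[
y_\ell \in y_0 + NL_\ell,~ v_\ell(y_\ell) = v_\ell(\Yc) \quad (\ell \text{ bad}),
\qquad
y_\ell \in L_\ell,~ v_\ell(y_\ell) = 0 \quad (\ell \text{ good}).
\]
They form a non-empty set by the previous steps.
This set is open, because for almost all $\ell$ the condition just says that $\lambda_\ell$ is integral.
By Lemma \ref{lemma:SA} it contains a rational point $\lambda$.
Then $y = b + \lambda$ is primitive in $L$, lies in $\Yc$, and satisfies \eqref{eq:orth}.
The saturation of $U + \Zb y$ is positive definite as $Q(\lambda) > 0$, and it is admissible by Step 2.
\end{proof}

\subsection{Isolating a Class}
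Put $\kappa := 2c_0^2$.

\begin{prop}
\label{prop:isolate}
Let $U$ be admissible of rank $r \le n-1$ with $\min U > C_0$.
Let $\Sc$ be a non-empty finite set of classes, none of which meets $U$, and let $m_{\Sc}$ be their largest norm.
Then there is an admissible $U^+ \supset U$ of rank $r+1$ that contains exactly one pair $\pm y$ of vectors from the classes in $\Sc$, and
\begin{equation}
\label{eq:min}
\min U^+ \ge \min \{ \min U,~ m_{\Sc}/\kappa \}.
\end{equation}
\end{prop}

\begin{proof}
If $U = 0$, take $U^+ = \Zb y$ with $y$ in a class of $\Sc$ of norm $m_{\Sc}$.
Otherwise choose $\Yc \in \Sc$ for which
\[
w(\Yc) := Q(\Yc)/c_U(\Yc)^2
\]
is maximal. Then $w(\Yc) \ge m_{\Sc}/c_0^2$ by Lemma \ref{lemma:index}.
Let $y \in \Yc$ be given by Proposition \ref{prop:orth}, let $U^+$ be the saturation of $U + \Zb y$, and put $c = c_U(y)$.
The projection of $U^+$ to $U^\perp$ is generated by a vector $\lambda$ with $y = y_U + c\lambda$.
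Since $Q(y_U) \le 1/2 \le Q(y)/2$, we have
\begin{equation}
\label{eq:w}
w(\Yc) = Q(\lambda) + Q(y_U/c) \le 2Q(\lambda).
\end{equation}
Every vector of $U^+ \setminus U$ has norm at least $Q(\lambda)$, which proves \eqref{eq:min}.

Now let $z \in U^+$ belong to a class $\Zc \in \Sc$.
Then $z \notin U$, so after a change of sign $z = z_U + d\lambda$ with $d = c_U(z) \ge c_U(\Zc)$.
We use the maximality of $w(\Yc)$ twice. First,
\[
Q(\lambda) + Q(z_U/d) = Q(z)/d^2 \le w(\Zc) \le w(\Yc),
\]
so $Q(z_U/d) \le Q(y_U/c)$. Second, by \eqref{eq:w},
\[
d^2 Q(\lambda) \le Q(z) \le c_0^2\, w(\Zc) \le 2c_0^2\, Q(\lambda),
\]
so $d^2 \le 2c_0^2$.
The vector $u = cz - dy = cd\,(z_U/d - y_U/c)$ lies in $U$, and the triangle inequality gives
\[
Q(u) \le 4d^2 Q(y_U) \le 4c_0^2 < \min U.
\]
Hence $u = 0$. As $y$ and $z$ are primitive, $z = y$.
\end{proof}

\subsection{Construction of the Flag}
For a subgroup $A \subset \Uc$, write $A_B = A \cap \Uc_B$. The quotient $A/A_B$ is torsion free.

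\begin{prop}
\label{prop:flag}
Let $A \subset \Uc$ be finitely generated with $\trdeg_\Cb \Cb(A) < n$, and let $T \ge C_0$.
There are a positive lattice $U$ of rank $r < n$ with $\min U > T$, and a subgroup $A_T \subset A^* \subset A_{\kappa T}$ with $A/A^* \cong \Zb^r$, such that $e_f$ vanishes on $\Pc \cap U$ for all $f \in A^*$, and
\begin{equation}
\label{eq:flag}
\trdeg_\Cb \Cb(A) \ge r + \trdeg_\Cb \Cb\big( A^*|_{\Db_U} \big).
\end{equation}
\end{prop}

\begin{proof}
Start with $U = 0$ and $A^* = A$.
Suppose we have a pair $(U, A^*)$, with $U$ admissible, that has all the required properties except possibly $A^* \subset A_{\kappa T}$.
Note that \eqref{eq:flag} forces $r < n$.

If $A^* \not\subset A_{\kappa T}$, let $\Sc$ be the finite set of classes on which $e_f \neq 0$ for some $f \in A^*$.
None of them meets $U$, and $m_{\Sc} > \kappa T$.
Proposition \ref{prop:isolate} gives $U^+$ and $y$, with $Q(y) \ge \min U^+ > T$.
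Let $A^+$ be the kernel of the non-zero homomorphism $f \mapsto e_f(y)$ on $A^*$.
Then $A_T \subset A^+$ and $A/A^+ \cong \Zb^{r+1}$, and $e_f$ vanishes on $\Pc \cap U^+$ for all $f \in A^+$.

By \eqref{eq:order}, the order of $f|_{\Db_U}$ along $\Db_{U^+}$ is $e_f(y)$ for $f \in A^*$.
So this order is a non-trivial valuation on the field $\Cb(A^*|_{\Db_U})$, trivial on $\Cb$, and its residue field contains $\Cb(A^+|_{\Db_{U^+}})$.
The residue field of such a valuation has strictly smaller transcendence degree.
Hence \eqref{eq:flag} holds for $(U^+, A^+)$, and we continue with this pair.
The process ends after fewer than $n$ steps.
\end{proof}

\section{Proofs of Theorems}
\label{sec:pfs}

With $T(B)$ as in Lemma \ref{lemma:generic}, define
\[
T_0 := C_0, \qquad B_j := \kappa T_j, \qquad T_{j+1} := T(B_j), \qquad C := B_n.
\]
Then $T_0 \le B_0 \le T_1 \le B_1 \le \cdots$, and these numbers depend only on $L$ and $\Gamma$.

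\subsection{Proof of Theorem \ref{thm:main}}
Put
\[
\delta(B) := \rk(A/A_B) + \trdeg_\Cb \Cb(A_B).
\]
Adjoining one function raises a transcendence degree by at most $1$.
So $\delta(B)$ is non-increasing in $B$, and $\trdeg_\Cb \Cb(A) \le \min\{n, \delta(C)\}$.
For the reverse inequality, we may assume $\trdeg_\Cb \Cb(A) < n$.

Proposition \ref{prop:flag} with $T = T_0$ shows that $\rk(A/A_{B_0}) < n$.
So two consecutive groups in the chain $A_{B_0} \subset \dots \subset A_{B_n}$ coincide, say $A_{B_j} = A_{B_{j+1}}$.
Apply Proposition \ref{prop:flag} again, with $T = T_{j+1}$.
Then $A_{B_j} \subset A^* \subset A_{B_{j+1}}$, so $A^* = A_{B_j}$ and $r = \rk(A/A_{B_j})$.
Since $\min U > T(B_j)$, Lemma \ref{lemma:generic} gives
\[
\trdeg_\Cb \Cb\big( A^*|_{\Db_U} \big) \ge \min \{ n - r,~ \trdeg_\Cb \Cb(A_{B_j}) \}.
\]
Together with \eqref{eq:flag}, this yields
\[
\trdeg_\Cb \Cb(A) \ge \min\{n, \delta(B_j)\} \ge \min\{n, \delta(C)\},
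\]
which proves \eqref{eq:main}.

\subsection{Proof of Theorem \ref{thm:unit}}
Let $A$ be the group generated by a solution $f_1, \dots, f_k$.
Then $\trdeg_\Cb \Cb(A) \le k - 1 < n$.
By Theorem \ref{thm:main}, lifts of a basis of $A/A_C$ are algebraically independent over $\Cb(A_C)$.
Elements of distinct cosets of $A_C$ are therefore linearly independent over $\Cb(A_C)$.
It follows that the $f_i$ in any non-trivial coset add up to zero.
As the $f_i$ are linearly independent over $\Cb$, they all lie in $\Uc_C$.

We now use the theorem of Brownawell--Masser and Voloch \cite{BM86, Vo85}.
It states that if functions $f_1, \dots, f_k$ on a smooth projective complex curve of genus $g$ have sum $1$, have no vanishing subsum, and are units outside a set of $s$ points, then their degrees are at most $\binom{k}{2} \max\{0, 2g - 2 + s\}$.

Fix a smooth projective model of $X$, and a reduced divisor $D$ on it outside of which all elements of $\Uc_C$ are units.
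The curves cut out by $n-1$ general hyperplanes have a fixed genus, and meet each component of $D$ transversally in a fixed positive number of points.
For a given solution, no subsum vanishes on a general such curve.
So the orders of the $f_i$ along the components of $D$ are bounded independently of the solution.
This leaves finitely many possibilities for the $f_i$ up to constant factors, and linear independence determines these factors.

\subsection{Proof of Theorem \ref{thm:res}}
Suppose $Q(x) > C$, and $f \in \Uc$ restricts to a non-zero constant on $\Db_x$.
If $e_f \neq 0$, apply Proposition \ref{prop:isolate} to $U = \Zb x$ and the set of classes on which $e_f$ is non-zero.
By \eqref{eq:order}, the function $f|_{\Db_x}$ has a zero or a pole, which is absurd.
So $e_f = 0$ and $f \in \Uc_{B_0}$.
Since $Q(x) > T(B_0)$, Lemma \ref{lemma:generic} with $q = r = 1$ shows that $f$ is constant. This proves (1).

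For (2), let $\iota_x$ denote contraction with the linear form $f \mapsto e_f(x)$.
The element $\iota_x \xi \in \Uc \otimes \Qb$ has order zero along $\Db_x$, and its restriction is a non-zero rational multiple of the tame symbol of $\xi$ along $Z(x)$.
By (1), it is constant whenever $Q(x) > C$.
An element of an exterior power that is killed by contraction with a family of linear forms lies in the exterior power of their common kernel.
Applying this in $(\Uc/\Cb^\times) \otimes \Qb$ gives (2).

\subsection{Proof of Theorem \ref{thm:complex}}
Let $\tilde\Gamma$ be the discriminant kernel of $\Og^+(L)$, let $C$ now be the constant for $\tilde\Gamma$, and put $d = |L'/L|$.
We claim that for every integer $Y \ge C$,
\begin{equation}
\label{eq:claim}
\begin{gathered}
\text{if } \xi \in {\textstyle\bigwedge^p} M(L) \text{ has zero residue along all special divisors of norm} > Y,\\
\text{then } \xi \in {\textstyle\bigwedge^p} M_Y(L).
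\end{gathered}
\end{equation}
Indeed, let $x \in \Pc$ have $Q(x) > Y$, let $\Lambda = L \cap x^\perp$, and let $\nu$ be the order along $\Db_x$, as a linear form on $M(L)$.
If $f \in \ker \nu$ and $f|_\Lambda = 0$, then $\Psi(f)$ is constant by Theorem \ref{thm:res}(1), and $f = 0$ by Lemma \ref{lemma:dim}(3).
So restriction is injective on $\ker \nu$, and hence on $\bigwedge^{p-1} \ker \nu$.
By \eqref{eq:Res}, the contraction of $\xi$ with $\nu$ vanishes.
The common kernel of these linear forms lies in $M_Y(L)$ by Lemma \ref{lemma:dim}(3), which proves \eqref{eq:claim}.
In particular, $H^0(\Ms_p^\bullet)$ is finite dimensional.

For $H^1$, we construct a large space of cochains, and bound both the rank of $\partial$ on it and the coboundaries it contains.
Write $L = (\Zb e + \Zb e') \oplus L_1$ as before, and put
\[
x_m := e + me', \qquad \Lambda_m := L \cap x_m^\perp = \Zb(e - me') \oplus L_1 \qquad (m \ge 1).
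\]
These sublattices are pairwise inequivalent, and $|\Lambda_m'/\Lambda_m| = 2md$.
An element of $\tilde\Gamma$ fixing $x_m$ acts trivially on $\Lambda_m'/\Lambda_m$, because $\Lambda_m'$ is the projection of $L'$.
So $|G_{\Lambda_m}| \le g := 2[\Gamma : \tilde\Gamma]$.
Fix an integer $R \ge 4gn$ such that
\[
\alpha := \frac{(R/2g)^{p-1}}{(p-1)!} > (3d)^p,
\]
and for a large integer $Y$ define
\[
\Cc_Y := \bigoplus_{Y < m \le 2Y} {\textstyle\bigwedge^{p-1}} \big( M_R(\Lambda_m)^{G_{\Lambda_m}} \big) \subset \Ms_p^1.
\]
By Lemma \ref{lemma:dim}(2), each $M_R(\Lambda_m)^{G_{\Lambda_m}}$ here has dimension at least $YR/2g$. Thus
\begin{equation}
\label{eq:lower}
\dim \Cc_Y \ge (\alpha + o(1))\, Y^p \qquad (Y \to \infty).
\end{equation}

By \eqref{eq:nu} and \eqref{eq:Res}, an element of $\Cc_Y$ has non-zero residues only along sublattices $\Lambda = \Lambda_m \cap \lambda^\perp$ with $\lambda \in \Lambda_m'$ and $0 < Q(\lambda) \le R$.
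These residues lie in $\bigwedge^{p-2} M_R(\Lambda)$.
Such a $\lambda$ is the projection of some $v \in L'$.
The positive lattice $U = L \cap \Lambda^\perp$ contains $x_m$ and $dv$, so
\[
\det U \le 4 d^2 m\, Q(\lambda) \le 8 d^2 R\, Y, \qquad |\Lambda'/\Lambda| \le d \cdot \det U = O(Y).
\]
By Lemma \ref{lemma:orbits}(2), these sublattices fall into $O_\epsilon(Y^{3/2 + \epsilon})$ orbits.
By Lemma \ref{lemma:dim}(1), each $\bigwedge^{p-2} M_R(\Lambda)$ has dimension $O(Y^{p-2})$.
Isometries and traces preserve the spaces $M_R$, so
\begin{equation}
\label{eq:upper}
\dim \partial(\Cc_Y) = O_\epsilon\big( Y^{p - 1/2 + \epsilon} \big) = o(Y^p).
\end{equation}

Finally, if $\xi \in \Ms_p^0$ and $\partial \xi \in \Cc_Y$, then $\xi \in \bigwedge^p M_{2Y}(L)$ by \eqref{eq:claim}.
By Lemma \ref{lemma:dim}(1), the coboundaries in $\Cc_Y$ therefore form a space of dimension at most $(3dY)^p$.
Combining this with \eqref{eq:lower} and \eqref{eq:upper}, we get
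\[
\dim H^1(\Ms_p^\bullet) \ge \big( \alpha - (3d)^p + o(1) \big) Y^p.
\]
The right hand side tends to infinity with $Y$, so $H^1(\Ms_p^\bullet)$ is infinite dimensional.

\end{document}
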